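# Prescribing the random-set invariants and the gauge action of a type II product system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liebscher attached to each product system of Hilbert spaces a stationary factorizing measure type of random closed sets, and proved that every such measure type occurs. We strengthen this realization theorem. Over every nontrivial measure type and in every positive index, we construct a family of systems and determine exactly when the measure types of their units coincide. In finite index we also determine all motions of the units induced by isomorphisms. It follows that the measure type of a unit can depend on the unit, even injectively, and that every closed subgroup of $\mathbb C^d\rtimes U(d)$ is the action of a gauge group on units. We also obtain product systems not isomorphic to their complex conjugates, and distinct measure types with isomorphic random-set systems. Finally, isomorphism of product systems is not Borel, even when Liebscher's invariant is fixed.

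## 1. Introduction

### 1.1 Liebscher's theorem

A *product system* $E=(E_t)_{t>0}$ is a measurable field of separable Hilbert spaces with associative, measurable unitary identifications $E_s\otimes E_t=E_{s+t}$. A *unit* is a nonzero measurable multiplicative section. The units generate a subsystem $E^{\mathcal U}$. If nonzero, it is the Fock system over a Hilbert space $K$. If also $E^{\mathcal U}\neq E$, then $E$ has *type* $\mathrm{II}_d$, where $d=\dim K$ [Ar].

Let $\mathcal C_t$ be the standard Borel space of closed subsets of $[0,t]$. A *measure type* is an equivalence class of probability measures. A measure type on $\mathcal C_1$ is *stationary factorizing* if it is invariant under rotations modulo 1 and is the product of its restrictions to the pieces of any finite interval partition. We call it *nontrivial* if it is not that of $\delta_\emptyset$ or $\delta_{[0,1]}$.

Liebscher [L, §§3.2–3.4] showed that each nonzero subsystem $\mathcal S\subseteq E$ has a unique spectral measure $J_{\mathcal S}$ on $\mathcal C_1$, acting in $E_1$, such that
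$$J_{\mathcal S}\{X:X\cap[s,t]=\emptyset\}=\text{the projection onto }E_s\otimes\mathcal S_{t-s}\otimes E_{1-t}.\tag{1}$$
Its measure type is stationary factorizing. The subsystem $E^{\mathcal U}$ gives an isomorphism invariant $\mathcal M^{E,\mathcal U}$, and the subsystem $\mathbb Cu$ spanned by a unit gives a measure type $\mathcal M^{E,u}$. His realization theorem [L, §4.6] says that the values of $\mathcal M^{E,\mathcal U}$ on type II systems are exactly the nontrivial stationary factorizing measure types.

He left the following questions open; all are listed in [L, §11].

1. Is $\mathcal M^{E,u}$ independent of $u$? In [L, §§3.4, 10] he gives evidence that it is.
2. How do automorphisms act on units? In particular, is the action transitive?
3. Does the random-set system $L^2(\mathcal N)$ of a stationary factorizing measure type $\mathcal N$ determine $\mathcal N$?
4. Is every product system isomorphic to its complex conjugate? Does every product system arise from a factorizing family of measure types on standard Borel spaces?

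### 1.2 The best previous results

The later progress concerns Question 2, in index one.

- Tsirelson [T3] disproved transitivity. The motions of $\mathbb C$ induced by automorphisms of his system include all imaginary translations and no nonzero real translation.
- For Warren's noise of splitting, the induced motions are exactly the translations [T2].
- Markiewicz and Powers [MP] constructed examples whose action is not 2-fold transitive.

Gauge groups have also been computed for classes of systems of index zero [APP, JM], where there is only one unit up to scalars. Floricel [Fl] recently extended the random-set construction to type III.

To my knowledge, Questions 1, 3 and 4 have remained open, and no general realization theorem for the action on units was known. Non-transitivity does not settle Question 1, as Corollary B shows.

### 1.3 Results

Fix a Hilbert space $K$ of dimension $1\le d\le\infty$, and let $F$ be the Fock system over $K$. Up to scalars, its units are the coherent units $u^k$, $k\in K$. When $E^{\mathcal U}=F$, we write $\mathcal M^{E,k}$ for $\mathcal M^{E,u^k}$.

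A *motion* is a map $h(k)=Uk+b$ with $U$ unitary. If instead $U$ is antiunitary, $h$ is a *conjugate motion*. An isomorphism $\theta$ between two systems with $E^{\mathcal U}=F$ *induces* a unique motion $h$, defined by $\theta(\mathbb Cu^k)=\mathbb Cu^{hk}$. An antilinear isomorphism, meaning a measurable multiplicative family of antiunitaries, likewise induces a conjugate motion (see §2).

Put $K_0=K$ if $d<\infty$. If $d=\infty$, fix a complex line $K_0\subset K$. A motion is *admissible* if $UK_0=K_0$. Thus **every motion is admissible in finite index**.

For a unit vector $e\in K$ and $c\in\mathbb R$, identify $(e,c)$ with the affine function
$$\phi(k)=\operatorname{Re}\langle e,k\rangle-c .$$
Let $Y$ be the Polish space of sequences $y=(y_i)_{i\ge1}$ of such pairs. Each $y\in Y$ is a map $K\to\mathbb R^{\mathbb N}$. The evaluations $y\mapsto y(k)$ generate the Borel sets of $Y$, since countably many of them separate points. Motions and conjugate motions act on $Y$ by $hy=y\circ h^{-1}$. For a probability measure $\nu$ on $Y$, let $\nu_k$ be the law of $y(k)$.

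**Main Theorem.** *Let $\mathcal M$ be any nontrivial stationary factorizing measure type, and let $1\le d\le\infty$. There is a Borel family of product systems $E^\nu$, indexed by the probability measures $\nu$ on $Y$, with the following properties.*

**(a)** *$E^\nu$ has type $\mathrm{II}_d$, $(E^\nu)^{\mathcal U}=F$, and $\mathcal M^{E^\nu,\mathcal U}=\mathcal M$.*

**(b)** *$\mathcal M^{E^\nu,k}=\mathcal M^{E^{\nu'},l}$ if and only if $\nu_k\sim\nu'_l$.*

**(c)** *If a linear or antilinear isomorphism $E^\nu\to E^{\nu'}$ induces $h$, then $h_*\nu\sim\nu'$.*

**(d)** *Every admissible motion $h$ with $h_*\nu\sim\nu'$ is induced by an isomorphism $E^\nu\to E^{\nu'}$.*

A family is *Borel* if its fibres and multiplication are jointly Borel in time and in the parameter. Part (a) recovers Liebscher's realization theorem. Parts (b)–(d) and the corollaries are new. In each corollary, $\mathcal M$ is an arbitrary nontrivial stationary factorizing measure type.

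**Corollary A.** *Let a second countable locally compact group $G$ act continuously on $K$ by admissible motions. For example, if $d<\infty$, take any closed or any countable subgroup of $\mathbb C^d\rtimes U(d)$. There is a type $\mathrm{II}_d$ system $E$ with $\mathcal M^{E,\mathcal U}=\mathcal M$ such that:*

1. *the motions induced by automorphisms of $E$ are exactly those given by $G$;*
2. *$\mathcal M^{E,k}=\mathcal M^{E,l}$ if and only if $Gk=Gl$;*
3. *$E$ is not isomorphic to its complex conjugate, and does not arise from any factorizing family of measure types.*

For trivial $G$, the map $k\mapsto\mathcal M^{E,k}$ is injective. So Questions 1 and 4 have negative answers.

**Corollary B.** *For $1\le d<\infty$, there is a type $\mathrm{II}_d$ system with invariant $\mathcal M$ in which all units have the same measure type, although every automorphism induces the identity motion.*

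**Corollary C.** *There are pairwise distinct stationary factorizing measure types $\mathcal N_c$, $c\in\mathbb R$, whose systems $L^2(\mathcal N_c)$ are all isomorphic and have invariant $\mathcal M$.*

So Question 3 also has a negative answer.

**Corollary D.** *For every $d\geq1$, the type $\mathrm{II}_d$ systems with invariant $\mathcal M$ admit no Borel classification by countable structures. For $d=\infty$, they include a Borel family on which isomorphism is not a Borel relation.*

### 1.4 Method

We fill each gap of a random set of type $\mathcal M$ with an infinite tensor product of Fock spaces accumulating at its left endpoint. Gap filling and direct integrals over random sets come from [L, §§4.6, 6.2]. The use of inequivalent infinite tensor products to obstruct automorphisms comes from [T3].

Our reference vectors are squeezed states with large displacements. Counting their particles relative to $u^k$ measures an affine function of $k$ with summable mean-square error. This is the principle of homodyne detection in quantum optics [YS]. As a result, $y(k)$ can be read from a single sample of the random set of $u^k$.

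## 2. Preliminaries

Besides (1), we use two results of Liebscher.

**(L1)** [L, §3.4] For every unit $u$, the projection onto $E_s\otimes E^{\mathcal U}_{t-s}\otimes E_{1-t}$ is $J_{\mathbb Cu}\{X:X\cap[s,t]\text{ is finite}\}$.

**(L2)** [L, §4.1] For a nontrivial stationary factorizing measure type, the empty set has positive probability, and each fixed time is almost surely outside the random set.

We use probabilistic language for spectral measures. An event is *almost sure* if its projection is the identity, and the *law* in a vector $x$ is $\langle x,J(\cdot)x\rangle$. Inner products are linear in the second variable.

### Infinite tensor products

In a product $\bigotimes_j(H_j,\xi_j)$ with reference unit vectors $\xi_j$, an *elementary tensor* is a vector $\bigotimes x_j$ with $x_j=\xi_j$ for all but finitely many $j$. These vectors are total. We need two standard facts.

**(P1)** [vN] If $T_j:H_j\to H'_j$ are unitaries and $\sum_j|1-\langle\xi'_j,T_j\xi_j\rangle|<\infty$, there is a unitary $\bigotimes_jT_j$ whose coefficients between elementary tensors are $\prod_j\langle x'_j,T_jx_j\rangle$.

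**(P2)** Spectral measures on standard Borel spaces, acting in the $H_j$, have a product spectral measure. Its law in an elementary tensor is the product of the individual laws. In particular, a tail event that has probability one in $\bigotimes\xi_j$ is almost sure.

### Fock space

For an interval $I$, let $F(I)=\Gamma(L^2(I;K))$, with vacuum $\Omega$ and number operator $N$. Put $F_t=F((0,t])$ and
$$W(f)=\exp(a^*(f)-a(f)),\qquad Q_f=\tfrac12(a^*(f)+a(f)).$$
The operators $W(f)W(v)$ and $W(f+v)$ differ by a phase. Weyl operators preserve the domain of $N$, and on that domain
$$W(v)^*NW(v)=N+2Q_v+\|v\|^2,\qquad W(v)^*Q_fW(v)=Q_f+\operatorname{Re}\langle f,v\rangle.\tag{2}$$

If $\chi$ is a unit vector with $N\chi=p\chi$, then
$$|1-\langle\chi,W(f)\chi\rangle|\le(p+\tfrac12)\|f\|^2.\tag{3}$$
Indeed, $W(f)=e^{i\Phi}$ with $\langle\chi,\Phi\chi\rangle=0$ and $\|\Phi\chi\|^2\le(2p+1)\|f\|^2$, while $|e^{ix}-1-ix|\le x^2/2$.

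Write $k_I=k1_I$, so that $u_t^k=W(k_{(0,t]})\Omega$. For a motion $h(k)=Uk+b$, put
$$W_I^h=W(b_I)\Gamma(U),\qquad W^h_t=W^h_{(0,t]},$$
where $U$ acts pointwise. The automorphisms of $F$ are exactly the families $e^{i\kappa t}W_t^h$ with $\kappa\in\mathbb R$ [Ar, Theorem 3.8.4]. Such a family maps $\mathbb Cu^k$ to $\mathbb Cu^{hk}$. Composing with the second quantization of a conjugation of $K$ shows that antilinear automorphisms of $F$ induce conjugate motions. Since isomorphisms preserve units, this justifies the terminology of §1.3.

In the realization
$$F(I)=\bigoplus_{p\ge0}L^2\big(\{s_1<\dots<s_p\}\subset I^p;\,K^{\otimes p}\big),\tag{4}$$
multiplication by functions of $\{s_1,\dots,s_p\}$ gives a spectral measure $\Pi_I$ on the finite subsets of $I$. Put $\Pi_I^k=W(k_I)\Pi_IW(k_I)^*$. These spectral measures are compatible with translating and splitting intervals. Under $\Pi_I^k$, the cardinality of the set is the operator
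$$N_I^k=W(k_I)NW(k_I)^*,$$
and the empty set corresponds to the projection onto $W(k_I)\Omega$.

## 3. Two families of reference vectors

For $j\ge1$, put $\lambda_j=2^{-j}$ and $I_j=(2^{-j},2^{-j+1}]$. Thus $|I_j|=\lambda_j$.

### 3.1 Squeezed vectors

In the one-mode space $\Gamma(\mathbb C)=\ell^2(\mathbb N_0)$, write $Q=(a+a^*)/2$ and let $D(z)$ be the Weyl operator. The law of $Q$ in the vacuum is a centred Gaussian. Choose a sufficiently narrow positive Gaussian function $\rho_j$, normalized so that
$$\psi_j=\rho_j(Q)\Omega\quad\text{satisfies}\quad\|\psi_j\|=1,\qquad\|Q\psi_j\|\le\lambda_j.\tag{5}$$
In the Schrödinger representation $\psi_j$ is a Schwartz function, so it lies in the domain of $N$.

**Lemma 1.** *As $A\to+\infty$, the distance from $D(A)\psi_j$ to the set of nonnegative unit vectors of $\ell^2(\mathbb N_0)$ tends to zero.*

*Proof.* By (2),
$$D(A)^*\,\frac{N-A^2}{2A}\,D(A)=Q+\frac N{2A}.$$
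These self-adjoint operators converge to $Q$ on the finite-particle vectors, which form a common core. Hence they converge in the strong resolvent sense, and $\rho_j(Q+N/(2A))\Omega\to\psi_j$ [RS, Theorems VIII.25 and VIII.20]. Therefore
$$\Big\|D(A)\psi_j-\rho_j\Big(\frac{N-A^2}{2A}\Big)D(A)\Omega\Big\|\to0.$$
The second vector has nonnegative coordinates, and its norm tends to 1. ∎

Fix numbers $A_j$ so large that
$$A_j\ge\lambda_j^{-1}\|(N+1)\psi_j\|,\tag{6}$$
and that the distance in Lemma 1 is less than $\lambda_j$ for all $A\ge A_j-1$. The second requirement is used only for Corollary C. Define
$$r_j(n)=\frac{A_j^2-n}{2A_j\sqrt{\lambda_j}}.$$
Note that $r_j(n)\to+\infty$ for each fixed $n$.

Given $\phi=(e,c)$, let $f=\lambda_j^{-1/2}e_{I_j}$. This unit vector gives an identification $F(I_j)=\Gamma(\mathbb C)\otimes\Gamma(f^\perp)$. Set
$$\psi_{j,e}=\psi_j\otimes\Omega,\qquad \xi_j(\phi)=W\big((A_j+c\sqrt{\lambda_j})f\big)\psi_{j,e}.$$
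The unit vector $\xi_j(\phi)$ depends continuously on $\phi$.

**Lemma 2.** *For $\phi=(e,c)$, $k\in K$, and any motion $h$ with linear part $U$ and translation part $b$,*
$$\big\|\big(r_j(N^k_{I_j})-\phi(k)\big)\xi_j(\phi)\big\|\le\Big(1+\tfrac12(1+\|ce-k\|)^2\Big)\sqrt{\lambda_j},\tag{7}$$
$$\big|\langle\xi_j(\phi\circ h^{-1}),W^h_{I_j}\xi_j(\phi)\rangle\big|\ge1-\tfrac12\|b\|^2\lambda_j.\tag{8}$$

*Proof.* Drop the index $j$ from $A_j$, $\lambda_j$ and $I_j$. Put $v=(ce-k)_I$ and $\zeta=W(v)\psi_{j,e}$. Up to a phase, $\xi_j(\phi)=W(k_I)W(Af)\zeta$. By (2), the left side of (7) is therefore at most
$$\frac{\|N\zeta\|}{2A\sqrt\lambda}+\big\|(\lambda^{-1/2}Q_f+\phi(k))\zeta\big\|.$$
Since $\operatorname{Re}\langle f,v\rangle=-\sqrt\lambda\,\phi(k)$, the second term equals $\lambda^{-1/2}\|Q\psi_j\|$, which is at most $\sqrt\lambda$. For the first term,
$$\|N\zeta\|=\|(N+2Q_v+\|v\|^2)\psi_{j,e}\|\le(1+\|v\|)^2\|(N+1)\psi_j\|.$$
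Together with (6) and $\|v\|\le\|ce-k\|$, this proves (7).

For (8), put $e'=Ue$ and write $b=(\alpha+i\beta)e'+b'$, with $\alpha,\beta$ real and $b'\perp e'$. Then $\phi\circ h^{-1}=(e',c+\alpha)$ and $\Gamma(U)\xi_j(e,c)=\xi_j(e',c)$. By the Weyl relations, the left side of (8) equals
$$\big|\langle\psi_j,e^{2i\beta\sqrt\lambda\,Q}\psi_j\rangle\big|\;e^{-\lambda\|b'\|^2/2}.$$
Both factors lie in $[0,1]$. The first is at least $1-2\beta^2\lambda\|Q\psi_j\|^2\ge1-\beta^2\lambda/2$, and the second is at least $1-\lambda\|b'\|^2/2$. This gives (8). ∎

Fix a map $\iota:\mathbb N\to\mathbb N$ that takes each value infinitely often. For $y\in Y$, put
$$\xi_j^y=\xi_j(y_{\iota(j)}).$$

### 3.2 Neutral vectors

The random set may have infinitely many gaps. For all but finitely many of them we need a filling that obstructs no admissible motion.

Let $m=\dim K_0$, and choose a unit vector $w\in\bigwedge^mK_0\subset K^{\otimes m}$. If $K=\mathbb C$, take $w=1$. Given an interval $I$ and $n\ge1$, cut $I$ into $mn$ equal pieces. In the realization (4), let $\chi(I,n)$ be the normalized function that is a positive constant times $w^{\otimes n}$ on configurations with exactly one point in each piece, and zero elsewhere. Then
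$$N\chi(I,n)=mn\,\chi(I,n),\qquad\Gamma(U)\chi(I,n)=\det(U|_{K_0})^n\chi(I,n)\quad\text{if }UK_0=K_0.\tag{9}$$
Adjoin an extra label $\circ$ to $Y$, and put $\xi_j^\circ=\chi(I_j,1)$.

## 4. Construction of $E^\nu$

### The space of one gap

For $y\in Y\cup\{\circ\}$ and $t>0$, define
$$L^y_t=\Big(\bigotimes_{j>n}(F(I_j),\xi^y_j)\Big)\otimes F((2^{-n},t]),\qquad 2^{-n}<t.$$
The factorization of Fock space identifies the spaces obtained from different $n$. Appending an interval on the right gives unitaries $L_s^y\otimes F_t\to L_{s+t}^y$, written $x\otimes v\mapsto xv$, with $(xv)v'=x(vv')$. The same holds for
$$L_t=L_t^\circ\oplus\int_Y^\oplus L_t^y\,\nu(dy).$$

Let $n=n(t)$ be the least positive integer with $2^{-n}\le t/2$, and put $V_t=(2^{-n},(1+\frac1n)2^{-n}]$. Define the unit vector
$$\eta_t=\Big(\bigotimes_{j>n}\xi_j^\circ\Big)\otimes\chi(V_t,n)\otimes\Omega\in L_t^\circ,\tag{10}$$
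where the vacuum occupies the rest of $(0,t]$. The factor $\chi(V_t,n)$ will cancel a phase in §6.

### The product system

Take $\mu\in\mathcal M$ and place independent samples of $\mu$ in the consecutive unit intervals of $[0,\infty)$. Let $\mu_t$ be the law of the part in $[0,t]$. By (L2) we may assume $Z\subset(0,t)$. Stationarity and factorization give $\mu_{s+t}\sim\mu_s\otimes\mu_t$ under the concatenation $Z=Z_1\cup(s+Z_2)$. Put
$$\Delta_{s,t}=\frac{d(\mu_s\otimes\mu_t)}{d\mu_{s+t}}.$$

The open set $(0,t)\setminus Z$ has an initial component $(0,\ell)$, with $\ell=t$ if $Z=\emptyset$. We call its other components *gaps*. Each gap has its left endpoint in $Z$. Define
$$H_{t,Z}=F_\ell\otimes\bigotimes_{g\text{ a gap}}(L_{|g|},\eta_{|g|}),\qquad E_t^\nu=\int^\oplus H_{t,Z}\,\mu_t(dZ).$$

Concatenation merges the last component for $Z_1$ with the initial component for $Z_2$, and leaves all other components intact. On the two merging factors, apply $L_p\otimes F_q\to L_{p+q}$, or $F_p\otimes F_q\to F_{p+q}$ if $Z_1=\emptyset$. This defines associative unitaries $H_{s,Z_1}\otimes H_{t,Z_2}\to H_{s+t,Z}$. Hence
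$$(xx')(Z)=\Delta_{s,t}(Z)^{1/2}\,x(Z_1)x'(Z_2)\tag{11}$$
defines unitaries $E^\nu_s\otimes E^\nu_t\to E^\nu_{s+t}$. They are associative by the chain rule.

### Measurability

We specify countable fundamental families of sections. Let $f$ range over a countable dense subset of $L^2(\mathbb R_+;K)$, and let $C$ range over a countable generating algebra of Borel subsets of $Y\cup\{\circ\}$.

- For $F_t$, use $W(f1_{(0,t]})\Omega$.
- For $L_t$, use $y\mapsto1_C(y)\big(\bigotimes_{j>n}\xi_j^y\big)\otimes W(f1_{(2^{-n},t]})\Omega$, taken to be zero when $t\le2^{-n}$. The section $\eta_t$ is then Borel.
- For $H_{t,Z}$, order the gaps by decreasing length, breaking ties from left to right. Use elementary tensors with fundamental sections in the initial component and in the first $p$ gaps, and with $\eta$ in the other gaps. Take zero if there are fewer than $p$ gaps.
- For $E^\nu_t$, multiply the last sections by indicators from a countable generating algebra on the closed subsets of $\mathbb R_+$.

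The endpoints of the ordered gaps are Borel functions of $(t,Z)$. On each member of a countable Borel partition, the inner products and multiplication coefficients of the sections of $H_{t,Z}$ are finite products of Borel functions of $\nu$ and the component lengths. The derivative $\Delta_{s,t}(Z)$ has a jointly Borel version, being the derivative of one Borel kernel with respect to another. After integration, all coefficients of (11) are Borel in $(\nu,s,t)$. Thus $(E^\nu)$ is a Borel family of product systems.

By (L2), the maps $v\mapsto\mu_t(\{\emptyset\})^{-1/2}1_{\{Z=\emptyset\}}v$ embed $F$ as a subsystem of $E^\nu$. In particular, each $u^k$ is a unit of $E^\nu$. Write $J_k=J_{\mathbb Cu^k}$.

## 5. The random sets of the units

Fix $k\in K$. By (P2), the spectral measures $\Pi_I^k$ define on $L_t^y$ a random set $S\subset(0,t]$ that is finite outside every neighbourhood of 0. Let $n_j=\#(S\cap I_j)$.

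**Lemma 3.** *Almost surely on $L^y_t$,*
$$r_j(n_j)-y_{\iota(j)}(k)\to0\quad\text{if }y\in Y,\qquad\qquad r_j(n_j)\to+\infty\quad\text{if }y=\circ.$$
*In both cases $S$ is almost surely infinite.*

*Proof.* These are tail events, so by (P2) it suffices to consider the reference vector.

Let $y\in Y$ and fix $i$. By (7) with $\phi=y_i$, the second moments of $r_j(n_j)-y_i(k)$ are summable over $j\in\iota^{-1}(i)$. So almost surely
$$\lim_{j\to\infty,\ \iota(j)=i}r_j(n_j)=y_i(k)\qquad\text{for every }i.\tag{12}$$
The first limit in the statement is to be understood in this sense, along each fibre of $\iota$. Since $r_j(0)\to+\infty$, (12) also shows that $S$ is infinite.

For $y=\circ$, (3) and (9) show that the probability of $n_j=m$ is at least
$$|\langle\xi_j^\circ,W(-k_{I_j})\xi_j^\circ\rangle|^2\ge1-(2m+1)\|k\|^2\lambda_j.$$
By the Borel–Cantelli lemma, $n_j=m$ eventually. Hence $S$ is infinite and $r_j(n_j)\to+\infty$. ∎

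Taking direct integrals and tensor products, we obtain on $E_t^\nu$ a joint spectral measure for $Z$, a finite set $S_0$ in the initial component, and a set $S_g$ for each gap. Put
$$X=Z\cup S_0\cup\bigcup_g(\inf g+S_g).$$
Write $\operatorname{acc}X$ for the set of accumulation points of $X$.

**Lemma 4.** *Almost surely $X$ is closed and $\operatorname{acc}X=Z$. On $E_1^\nu$, the spectral measure of $X$ is $J_k$.*

*Proof.* The set $X$ is locally finite off $Z$. So $\operatorname{acc}X\subseteq Z$, and $X$ is closed. Every point of $Z$ is either a limit from the right of points of $Z$, or the left endpoint of a gap. In the second case it is an accumulation point of $X$ by Lemma 3. Thus $\operatorname{acc}X=Z$.

Each fixed time is almost surely outside $X$. Since the $\Pi^k_I$ are compatible with splitting intervals, the multiplication (11) carries the product of the spectral measures of $X_1$ and $X_2$ to that of $X=X_1\cup(s+X_2)$. The event $X=\emptyset$ forces $Z=\emptyset$, so its projection in $E_t^\nu$ has range $\mathbb Cu_t^k$. Hence the spectral measure of $X$ satisfies (1) for the subsystem $\mathbb Cu^k$. By uniqueness it equals $J_k$. ∎

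**Proof of (a).** By Lemma 4, almost surely $X\cap[s,t]$ is finite exactly when $Z\cap[s,t]=\emptyset$. By (L1), $(E^\nu)^{\mathcal U}=F$, and the spectral measure of this subsystem is multiplication by functions of $Z$. All $H_{1,Z}$ are nonzero, so its measure type is $\mathcal M$. Since $\mathcal M$ is nontrivial, $E^\nu\ne F$. ∎

### Reading the label of the last gap

For $X\in\mathcal C_1$ with $\operatorname{acc}X\ne\emptyset$, put $z=\max\operatorname{acc}X$ and
$$R(X)_i=\lim_{j\to\infty,\ \iota(j)=i}r_j\big(\#(X\cap(z+I_j))\big).$$
This defines a Borel map $R$ into $\mathbb R^{\mathbb N}$, on the Borel set where all these limits exist and are finite. The map $R$ depends on neither $\nu$ nor $k$.

For a Borel set $C\subseteq Y$, define a projection $\Lambda(C)$ on $E^\nu_1$ as follows. It vanishes on the fibre $Z=\emptyset$. On every other fibre, it multiplies the factor of the last gap $(\max Z,1)$ by $1_C(y)$; in particular it vanishes on the summand $L^\circ$ of that factor. Then $\Lambda$ is a projection-valued measure with total projection $\Lambda(Y)$. Since $Z\neq\emptyset$ has positive probability,
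$$\Lambda(C)=0\iff\nu(C)=0.\tag{13}$$

By Lemmas 3 and 4, almost surely $R(X)=y(k)$ when the last gap has label $y\in Y$, and $R(X)$ is undefined otherwise. Thus, for all $k\in K$ and all Borel $B\subseteq\mathbb R^{\mathbb N}$,
$$J_k(R^{-1}B)=\Lambda\{y:y(k)\in B\}.\tag{14}$$

**Proof of "only if" in (b).** By (13) and (14), $\nu_k(B)=0$ exactly when $R^{-1}B$ is $\mathcal M^{E^\nu,k}$-null. So $\mathcal M^{E^\nu,k}$ determines the class of $\nu_k$. ∎

**Proof of (c).** Let $\theta:E^\nu\to E^{\nu'}$ be a linear or antilinear isomorphism inducing $h$. Mark the objects belonging to $E^{\nu'}$ with primes. Uniqueness in (1) gives $\theta_1J_k(\cdot)\theta_1^{-1}=J'_{hk}(\cdot)$. Since
$$h\{y:y(k)\in B\}=\{y:y(hk)\in B\},$$
equation (14) yields
$$\theta_1\Lambda(C)\theta_1^{-1}=\Lambda'(hC)\tag{15}$$
for all sets $C=\{y:y(k)\in B\}$, including $C=Y$. The sets satisfying (15) form a $\sigma$-algebra, so (15) holds for every Borel set $C$. By (13), $h_*\nu\sim\nu'$. ∎

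## 6. Construction of isomorphisms

**Proof of (d).** Let $h(k)=Uk+b$ be admissible, with $h_*\nu\sim\nu'$. Extend the action of $h$ to the labels by letting it fix $\circ$.

*Step 1: one gap.* We choose phases $\omega_j(y)$, Borel in $y$, such that
$$\sum_j\big|1-\langle\xi_j^{hy},\omega_j(y)W^h_{I_j}\xi_j^y\rangle\big|<\infty.\tag{16}$$
For $y\in Y$, choose the phase that makes the inner product nonnegative, and take 1 if the inner product vanishes. Then (16) follows from (8). For $y=\circ$, let $\delta=\det(U|_{K_0})$ and take $\omega_j(\circ)=\bar\delta$. Then (16) follows from (9) and (3).

By (P1), the formula
$$T_t^y=\omega_1(y)\cdots\omega_n(y)\Big(\bigotimes_{j>n}\omega_j(y)W^h_{I_j}\Big)\otimes W^h_{(2^{-n},t]}$$
defines a unitary $L_t^y\to L_t^{hy}$. The scalar prefactor makes it independent of $n$. Define a unitary $T_t:L_t\to L'_t$ by $T_t^\circ$ on the first summand, and on the second by
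$$(T_tx)(hy)=\Big(\frac{dh_*\nu}{d\nu'}(hy)\Big)^{1/2}T_t^yx(y).$$
Using the same $n$ at times $s$ and $s+t$, we see that
$$T_{s+t}(xv)=(T_sx)(W_t^hv),\qquad x\in L_s,\ v\in F_t.\tag{17}$$

*Step 2: the reference vectors.* Take $n=n(t)$ as in (10). By (9), the prefactor $\bar\delta^{\,n}$ cancels the factor $\delta^n$ produced by $\chi(V_t,n)$. So $T_t\eta_t$ is obtained from (10) by applying $W(b_I)$ to the factor on each interval $I$, with no further phase.

The factor on $I_j$ has $m$ particles, and the factor on $V_t$ has $mn$ particles. Apply (3), together with $|1-\prod z_i|\le\sum|1-z_i|$ for $|z_i|\le1$. This gives
$$|1-\langle\eta_t,T_t\eta_t\rangle|\le\|b\|^2\Big(m2^{-n}+mn|V_t|+\frac t2\Big)\le(m+\tfrac12)\|b\|^2t.\tag{18}$$

*Step 3: all gaps.* The gap lengths sum to at most $t$. By (18) and (P1),
$$\theta_{t,Z}=W_\ell^h\otimes\bigotimes_gT_{|g|}$$
is a unitary $H_{t,Z}\to H'_{t,Z}$. Its coefficients are limits of finite products of Borel functions, so it is Borel in $(t,Z)$. Concatenation affects only the two merging components. Hence (17) and the multiplicativity of $W^h$ show that
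$$\theta_t=\int^\oplus\theta_{t,Z}\,\mu_t(dZ)$$
is an isomorphism of product systems. On $F$ it equals $W^h$, so it induces $h$. ∎

**Proof of "if" in (b).** Translation by $-k$ is an admissible motion $h$. By (d), it is induced by an isomorphism $E^\nu\to E^{h_*\nu}$ taking $\mathbb Cu^k$ to $\mathbb Cu^0$. Also $(h_*\nu)_0=\nu_k$. So it suffices to show that the null sets of $J_0$ depend only on the class of $\nu_0$.

Fix a unit vector $e_*\in K$. For $y=((e_i,c_i))_i$, put $\hat y=((e_*,c_i))_i$. This is a continuous function of $y(0)=(-c_i)_i$. Choose unitaries $U_i$ with $U_ie_i=e_*$. The unitary
$$\Big(\bigotimes_{j>n}\Gamma(U_{\iota(j)})\Big)\otimes1:L_t^y\to L_t^{\hat y}$$
intertwines the spectral measures of $S$ for $k=0$, because each $\Gamma(U_i)$ commutes with $\Pi_I$.

Every reference vector $\eta$ lies in $L^\circ$. Therefore $H_{1,Z}$ is the orthogonal sum, over finite sets $\mathcal D$ of gaps, of the spaces
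$$\int_{Y^{\mathcal D}}^\oplus F_\ell\otimes\bigotimes_{g\in\mathcal D}L_{|g|}^{y_g}\otimes\bigotimes_{g\notin\mathcal D}(L^\circ_{|g|},\eta_{|g|})\;d\nu^{\otimes\mathcal D}.$$
A Borel set $B\subseteq\mathcal C_1$ is $J_0$-null exactly when, for almost every $Z$ and every $\mathcal D$, its projection in the integrand vanishes for $\nu^{\otimes\mathcal D}$-almost every $(y_g)$.

For fixed $B$, $Z$ and $\mathcal D$, the tuples for which this projection vanishes form a Borel set that does not depend on $\nu$. By the unitary equivalence above, $(y_g)$ belongs to this set exactly when $(\hat y_g)$ does. So the condition depends only on the null sets of $\nu_0^{\otimes\mathcal D}$, and hence only on the class of $\nu_0$. ∎

This completes the proof of the Main Theorem.

## 7. Proofs of the corollaries

Let $y^*=((e_i,0))_i$, where the $e_i$ run through an orthonormal basis of $K$ regarded as a real Hilbert space, with repetitions if $d<\infty$. The map $y^*:K\to\mathbb R^{\mathbb N}$ is injective. So for motions or conjugate motions $h$ and $h'$,
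$$hy^*=h'y^*\ \Longrightarrow\ h=h'.\tag{19}$$

### Corollary A

Let $\gamma\in G$ have a law equivalent to Haar measure. Let $\nu$ be the law of $\gamma y^*$, and put $E=E^\nu$. The measure $\nu$ is quasi-invariant under $G$, so by (d) every element of $G$ is induced by an automorphism.

Conversely, suppose a linear or antilinear automorphism induces $h$. The measure $\nu$ is carried by the $\sigma$-compact set $Gy^*$. By (c), $hGy^*$ meets $Gy^*$. By (19), $h$ is one of the motions given by $G$. This proves (1).

A conjugate motion is never a motion, so $E$ has no antilinear automorphism. Equivalently, $E$ is not isomorphic to its complex conjugate. The $L^2$-system of a factorizing family of measure types always has such an automorphism, namely complex conjugation of functions, as observed in [L, §8.1]. This proves (3).

If $Gk=Gl$, an automorphism maps $\mathbb Cu^k$ to $\mathbb Cu^l$, so the two measure types agree. Otherwise $\nu_k$ and $\nu_l$ are carried by the disjoint $\sigma$-compact sets $y^*(Gk)$ and $y^*(Gl)$, and the measure types differ by (b). This proves (2). ∎

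### Corollary B

Let $\nu^1$ be the measure just constructed for the full motion group. Let $\nu^2$ be the law of $\tau_by^*$, where $\tau_b$ is translation by a uniformly distributed point $b$ of the unit ball of $K$. Put $\nu=(\nu^1+\nu^2)/2$.

For each $k$, the law of $\gamma^{-1}k$ is equivalent to Lebesgue measure, and the law of $k-b$ is absolutely continuous. So every $\nu_k$ is equivalent to the image of Lebesgue measure under $y^*$. By (b), all units of $E^\nu$ have the same measure type.

The translations form a Haar-null subgroup, so $\nu^2\perp\nu^1$ by (19). Since $\nu^1$ is quasi-invariant under all motions, $h_*\nu\sim\nu$ forces $h_*\nu^2\sim\nu^2$. By (19), $h$ is then a translation preserving the unit ball up to a null set. Hence $h$ is the identity, and (c) finishes the proof. ∎

### Corollary C

We recall the system $L^2(\mathcal N)$ from [T1] and [L, §4.1]. Its fibre at $t$ consists of the half-densities $f\sqrt\sigma$, where $\sigma$ is absolutely continuous with respect to the measure type on $\mathcal C_t$ and $f\in L^2(\sigma)$. Under concatenation, the product is
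$$(f\sqrt\sigma)(f'\sqrt{\sigma'})=(f\otimes f')\sqrt{\sigma\otimes\sigma'}.$$

Take $K=\mathbb C$. For $c\in\mathbb R$, let $y^c$ be the constant sequence with entry $(1,c)$. Let $E^{(c)}$ be the system for $\nu=\delta_{y^c}$, and put $\mathcal N_c=\mathcal M^{E^{(c)},0}$. By (b), the $\mathcal N_c$ are pairwise distinct. By (d), applied to real translations, the $E^{(c)}$ are all isomorphic. It remains to show that $E^{(c)}\cong L^2(\mathcal N_c)$.

Since $K=\mathbb C$, the vectors in (4) are scalar functions. The vectors $\chi(I,n)$ are nonnegative. For large $j$ we have $A_j+c\sqrt{\lambda_j}\ge A_j-1$, so $\xi_j^{y^c}$ lies within $\lambda_j$ of a nonnegative unit vector. By (P1), applied to identity operators, we may replace all the $\xi_j^{y^c}$ by nonnegative unit vectors. This changes neither the spaces $L_t$, nor their right multiplication, nor their spectral measures, up to canonical identification.

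Call a vector of $L_t$ *positive* if it lies in one of the two summands and has the form $(\bigotimes_{j>n}\xi_j^y)\otimes v$ with $v\ge0$. In particular, $\eta_t$ is positive. Let $P_t\subset E_t^{(c)}$ consist of the square-integrable sections whose values are elementary tensors with a nonnegative initial factor and positive gap factors. Then $P_t$ is total, and $P_sP_t\subseteq P_{s+t}$.

Let $J$ be the spectral measure of $X$ on $E_t^{(c)}$ for $k=0$, and put $\sigma_x=\langle x,J(\cdot)x\rangle$. We claim that
$$\langle x,J(B)x'\rangle=\int_B\sqrt{d\sigma_x\,d\sigma_{x'}}\qquad(x,x'\in P_t).\tag{20}$$
The corresponding identity holds at each stage of the construction:

- It holds for nonnegative functions in $F(I)$, by (4).
- It passes to elementary tensors. Both sides are product measures, and all but finitely many factors of the two tensors coincide.
- It holds for vectors in different summands of $L_t$. Their laws are mutually singular by Lemma 3, so both sides vanish.
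- It passes to the direct integral over $Z$, for the joint spectral measure of $(Z,S_0,(S_g))$.

By Lemma 4, $X$ determines $(Z,S_0,(S_g))$ almost surely. This proves (20).

By (20), the assignment $J(B)x\mapsto1_B\sqrt{\sigma_x}$, for $x\in P_t$, extends to an isometry from $E_t^{(c)}$ into the fibre of $L^2(\mathcal N_c)$. It is onto, because totality of $P_t$ implies that the common null sets of the $\sigma_x$ are the null sets of $J$. It is multiplicative, because $\sigma_{xx'}=\sigma_x\otimes\sigma_{x'}$. It is measurable in $t$, because a Borel section $x_t$ gives a Borel kernel $\sigma_{x_t}$, whose densities have jointly Borel versions. Hence $E^{(c)}\cong L^2(\mathcal N_c)$. ∎

### Corollary D

Fix a unit vector $e\in K$. For a probability measure $\sigma$ on $[0,1]$, let $\nu^\sigma$ be its image under
$$x\mapsto\big((e,x),y_1^*,y_2^*,\dots\big).$$
If $h_*\nu^\sigma\sim\nu^{\sigma'}$, then $hy^*=y^*$, so $h$ is the identity. By (c) and (d),
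$$E^{\nu^\sigma}\cong E^{\nu^{\sigma'}}\iff\sigma\sim\sigma'.$$
Equivalence of probability measures on $[0,1]$ is not Borel reducible to isomorphism of countable structures [KS]. This proves the first assertion.

Now let $d=\infty$, and let $(\varepsilon_p)_{p\ge1}$ be an orthonormal basis of $K_0^\perp$. Put
$$y^{pq}=\big((\varepsilon_p,0),(\varepsilon_q,0),(\varepsilon_q,0),\dots\big).$$
For a simple graph $\mathcal G$ on $\mathbb N$, let $\nu^{\mathcal G}$ give weight proportional to $2^{-p-q}$ to each $y^{pq}$ for which $p=q$ or $\{p,q\}$ is an edge. The map $\mathcal G\mapsto\nu^{\mathcal G}$ is Borel.

A graph isomorphism gives a unitary that permutes the $\varepsilon_p$ and fixes $K_0$. By (d), the corresponding systems are isomorphic.

Conversely, by (c), an isomorphism of the systems gives a motion $h$ mapping the atoms of $\nu^{\mathcal G}$ bijectively onto those of $\nu^{\mathcal G'}$. It preserves constant sequences, so $hy^{pp}=y^{\pi(p)\pi(p)}$ for some permutation $\pi$. Since $h$ acts coordinatewise, $hy^{pq}=y^{\pi(p)\pi(q)}$. Thus $\pi$ is a graph isomorphism.

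Isomorphism on this Borel family therefore coincides with isomorphism of countable graphs, which is analytic and not Borel [FS]. ∎
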